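# Green–Griffiths loci and Demailly–Semple loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diverio and Rousseau asked whether the Green–Griffiths locus of a directed manifold $(X,V)$ equals its Demailly–Semple locus, in particular when $\det V^*$ is big. With all nonconstant jets allowed, as in their definition, we show that the Green–Griffiths locus depends only on symmetric differentials, and that the answer is no. With only regular jets allowed, we show that the answer is yes when $V^*$ is nef or $V$ has rank one. The regular version for arbitrary $V$ remains open.

## 1. Introduction

### 1.1. Geometric context

Let $X$ be a complex projective manifold, $V\subset T_X$ a subbundle and $A$ an ample line bundle. Every entire curve tangent to $V$ is annihilated by the global jet differentials with values in $A^{-1}$ ([GG], [SY], [De1]). There are two kinds of such operators. Green and Griffiths require only weighted homogeneity. Demailly requires invariance under all reparametrizations of the curve.

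Their base loci define two subsets $GG(X,V)$ and $DS(X,V)$ of $X$, both containing every such entire curve. Diverio and Rousseau [DR] proved that both subsets can equal $X$ when $X$ is hyperbolic. In [DR, §2.1] they ask whether $GG(X,V)=DS(X,V)$, for instance when $\det V^*$ is big.

The difficulty is that the reparametrization group is not reductive, so a jet differential cannot be averaged. A nonzero Green–Griffiths differential does produce a nonzero invariant one, by passing to a highest vector (see [De2]). But the new operator may vanish at a jet where the old one did not.

The question has two readings. The definition of $GG(X,V)$ in [DR] uses all nonconstant jets (see the proofs in [DR, §3]), whereas that of $DS(X,V)$ uses only regular jets, those with $f'(0)\neq0$. We write $GG^{\rm reg}(X,V)$ for the Green–Griffiths locus defined with regular jets, and we treat both readings.

### 1.2. Main results

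The first result determines the Green–Griffiths locus.

**Theorem 1.** *A point $x$ lies in $GG(X,V)$ if and only if there is a nonzero $v\in V_x$ at which all sections of $S^mV^*\otimes A^{-1}$, $m\geq1$, vanish. In particular,*
$$GG^{\rm reg}(X,V)\subset DS(X,V)\subset GG(X,V).$$

**Corollary.** *Let $X\subset\mathbb P^{n+1}$, $n\geq2$, be a general hypersurface of sufficiently large degree. Then $K_X$ is ample, $DS(X,T_X)=\emptyset$ and $GG(X,T_X)=X$.*

So the question as stated has a negative answer. The inclusion $GG\subset DS$ recorded in [DR] must be read with $GG^{\rm reg}$ in place of $GG$.

For the second reading we compare the base loci at each order and describe them by intersection numbers. Let $X_k$ be the Demailly–Semple tower and $u_j$ the class of $\mathcal O_{X_j}(1)$. Define
$$N_j=u_j+2(N_1+\dots+N_{j-1}),\qquad N=N_1+\dots+N_k .$$

**Theorem 2.** *Suppose that $V^*$ is nef. Let $\xi$ be a regular $k$-jet and $[\xi]$ its image in $X_k$. The following are equivalent.*

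1. *Some Green–Griffiths differential of order $k$ with values in $A^{-1}$ does not vanish at $\xi$.*
2. *Some invariant differential of order $k$ with values in $A^{-1}$ does not vanish at $\xi$.*
3. *We have $N^{\dim Z}\cdot Z>0$ for every irreducible subvariety $Z\subset X_k$ of positive dimension through $[\xi]$.*

*In particular $GG^{\rm reg}(X,V)=DS(X,V)$.*

The hypothesis holds for all submanifolds of abelian varieties and of compact quotients of bounded symmetric domains. In rank one it can be removed.

**Proposition.** *If $V$ has rank one, then $GG^{\rm reg}(X,V)=DS(X,V)=GG(X,V)$.*

Theorem 2 also holds in the logarithmic case (§5.2). We do not prove that $GG^{\rm reg}=DS$ when $V$ has rank at least two and $V^*$ is not nef.

## 2. Preliminaries

This section recalls the jet spaces, fixes the definitions of the loci, and states the facts on nef divisors that we use.

### 2.1. Jet spaces

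Let $p:J_kV\to X$ be the bundle of $k$-jets of germs $f:(\mathbb C,0)\to X$ tangent to $V$. Let $J_k^{\rm nc}V$ and $J_k^{\rm reg}V$ be the open sets of nonconstant jets and of regular jets. The group $G_k$ of $k$-jets of biholomorphisms $\varphi$ of $(\mathbb C,0)$ acts by $f\mapsto f\circ\varphi$. It is connected and solvable, and its characters are the powers of $\varphi'(0)$.

The tower $(X_k,V_k)$ starts from $(X_0,V_0)=(X,V)$. The manifold $X_j=P(V_{j-1})$ is the bundle of lines in $V_{j-1}$, and there is an exact sequence
$$0\to T_{X_j/X_{j-1}}\to V_j\to\mathcal O_{X_j}(-1)\to0. \tag{1}$$
We omit pull-backs from the notation and write line bundles additively when convenient. We use two facts from [De1, §6].

**(J1)** For $2\leq j\leq k$ there is an effective divisor $D_j$ of class $u_j-u_{j-1}$. Put $X_k^{\rm reg}=X_k\setminus(D_2\cup\dots\cup D_k)$.

**(J2)** The map $\xi\mapsto[\xi]$ is a principal $G_k$-bundle $J_k^{\rm reg}V\to X_k^{\rm reg}$. Sections of $\mathcal O_{X_k}(m)$ over $X_k^{\rm reg}$ correspond to functions $Q$ on $J^{\rm reg}_kV$ satisfying
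$$Q(f\circ\varphi)=\varphi'(0)^mQ(f). \tag{2}$$

When $V$ has rank one, these statements hold with $X_k=X$, $u_j=V^*$ and $D_j=\emptyset$.

### 2.2. Differential operators on jets

The fibres of $E^{GG}_{k,m}V^*$ consist of the polynomials $Q(f',\dots,f^{(k)})$ of weight $m$, where $f^{(i)}$ has weight $i$. The subbundle $E_{k,m}V^*$ consists of those satisfying (2). We also use the direct image formula [De1, Theorem 6.8]:

**(J3)** The correspondence in (J2) identifies $H^0(X_k,\mathcal O_{X_k}(m)\otimes A^{-1})$ with $H^0(X,E_{k,m}V^*\otimes A^{-1})$.

Let $B_k^{GG}\subset J_kV$ be the set of common zeros of all sections of $E^{GG}_{k,m}V^*\otimes A^{-1}$, $m\geq1$. Define $B_k^{DS}$ in the same way using $E_{k,m}V^*$. Then $B^{GG}_k\subset B^{DS}_k$. For $k=1$ both bundles are $S^mV^*$, and we write $B_1$ for the common base locus.

**Definition 2.1.** We put
$$
\begin{aligned}
GG(X,V)&=\bigcap_{k\geq1}p\bigl(B_k^{GG}\cap J_k^{\rm nc}V\bigr),\\
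GG^{\rm reg}(X,V)&=\bigcap_{k\geq1}p\bigl(B_k^{GG}\cap J_k^{\rm reg}V\bigr),\\
DS(X,V)&=\bigcap_{k\geq1}p\bigl(B_k^{DS}\cap J_k^{\rm reg}V\bigr).
\end{aligned}
$$

By (J2) and (J3), the last set is the Demailly–Semple locus of [DR].

### 2.3. Nef divisors

Quotients, extensions and exterior powers of nef vector bundles are nef, and so is the tensor product of a nef vector bundle with a nef line bundle [La, §6.2]. A nef divisor $N$ on an irreducible projective variety $Z$ is big if and only if $N^{\dim Z}\cdot Z>0$ [La, Theorem 2.2.16].

**Theorem 2.2** (Nakamaye [Na]; see [La, Theorem 10.3.5]). *Let $N$ be a nef and big divisor on a projective manifold, and let $H$ be ample. For small rational $\varepsilon>0$, the stable base locus of $N-\varepsilon H$ is the union of the positive-dimensional irreducible subvarieties $Z$ with $N^{\dim Z}\cdot Z=0$.*

Brotbek [Br] used this theorem to control base loci of jet differentials, by applying it on a family of Grassmannians. Here we apply it on the tower itself.

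## 3. Algebraic study

### 3.1. Singular jets and proof of Theorem 1

For $v\in V_x$, choose a germ $g$ tangent to $V$ with $g(0)=x$ and $g'(0)=v$. Let $\iota_k(v)$ be the $k$-jet of $t\mapsto g(t^k/k!)$. In any coordinates its derivatives at $0$ are
$$(f',\dots,f^{(k-1)},f^{(k)})=(0,\dots,0,v).$$
Hence it depends only on $v$, and we obtain a morphism $\iota_k:V\to J_kV$ over $X$. The jet $\iota_k(v)$ is nonconstant when $v\neq0$.

**Lemma 3.1.** *We have $\iota_k(B_1)\subset B_k^{GG}$.*

*Proof.* Let $P$ be a section of $E_{k,m}^{GG}V^*\otimes A^{-1}$ with $m\geq1$. Then $P\circ\iota_k$ is polynomial on the fibres of $V$, and
$$P(\iota_k(\lambda^kv))=\lambda^mP(\iota_k(v))\qquad(\lambda\in\mathbb C).$$
It is therefore zero if $k$ does not divide $m$, and it is a global section of $S^{m/k}V^*\otimes A^{-1}$ otherwise. In both cases it vanishes on $B_1$. ∎

*Proof of Theorem 1.* Let $\Sigma=p(B_1\cap J_1^{\rm nc}V)$. By Lemma 3.1, every $x\in\Sigma$ carries a nonconstant jet of $B_k^{GG}$ for every $k$. Thus $\Sigma\subset GG(X,V)$.

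The term $k=1$ in each intersection of Definition 2.1 is $\Sigma$. Hence $GG(X,V)=\Sigma$ and $DS(X,V)\subset\Sigma$. The remaining inclusion follows from $B_k^{GG}\subset B_k^{DS}$. ∎

### 3.2. Semi-invariants along a subvariety

To keep track of a given jet, we take a highest vector after restricting to a subvariety through it. The resulting operator need only be invariant along that subvariety.

**Lemma 3.2.** *Let $\xi$ be a regular $k$-jet outside $B_k^{GG}$, and let $Z\subset X_k$ be an irreducible subvariety containing $[\xi]$. There are integers $l,c\geq0$ such that the line bundle*
$$l\,u_k+c\,(u_k-u_1)-A$$
*has a nonzero section on $Z$.*

*Proof.* Choose $P\in H^0(X,E_{k,m}^{GG}V^*\otimes A^{-1})$ with $P(\xi)\neq0$. A reparametrization replaces $f^{(i)}$ by a linear combination of $f',\dots,f^{(i)}$, so it does not increase weights. Therefore
$$\mathcal E=\bigoplus_{l=0}^mH^0(X,E^{GG}_{k,l}V^*\otimes A^{-1})$$
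is a finite-dimensional rational representation of $G_k$.

Put $Z^\circ=Z\cap X_k^{\rm reg}$, and let $\widetilde Z\subset J_k^{\rm reg}V$ be its inverse image. This set is $G_k$-stable and contains $\xi$. The restrictions to $\widetilde Z$ of the elements of $\mathcal E$ thus form a nonzero quotient representation.

By the Lie–Kolchin theorem, this quotient contains an eigenvector $Q\neq0$ of $G_k$. Its character is $\varphi'(0)^l$ with $0\leq l\leq m$, since these are the only weights of the homotheties on $\mathcal E$. By (J2), $Q$ descends to a nonzero section of $lu_k-A$ on $Z^\circ$.

The open set $Z^\circ$ is the nonvanishing locus on $Z$ of the canonical section $s$ of $\mathcal O(D_2+\dots+D_k)$. Hence $s^cQ$ extends to $Z$ for large $c$. By (J1), the divisor $D_2+\dots+D_k$ has class $u_k-u_1$. ∎

The lemma gives no control on the pole order $c$. Nefness of $V^*$ will make this harmless.

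## 4. Geometric applications and proof of Theorem 2

### 4.1. Nef classes on the tower

The next lemma follows Demailly's argument for relative nefness [De1, Proposition 6.16]. Diverio [Di] gave an absolute version for hypersurfaces.

**Lemma 4.1.** *Suppose that $V^*$ is nef. Then $N_1,\dots,N_k$ are nef, and $N+A$ is ample on $X_k$.*

*Proof.* Put $F_0=0$ and $F_j=2(N_1+\dots+N_j)$. We prove by induction on $j$ that $N_1,\dots,N_j$ and $V_j^*\otimes F_j$ are nef. For $j=0$ this is the hypothesis.

Assume it for $j-1$. The line bundle $N_j=u_j+F_{j-1}$ is a quotient of $V_{j-1}^*\otimes F_{j-1}$, so it is nef. The relative Euler sequence gives a surjection
$$\Lambda^2V_{j-1}^*\longrightarrow T^*_{X_j/X_{j-1}}\otimes\mathcal O_{X_j}(2).$$
After twisting by $2F_{j-1}$, we see that $T^*_{X_j/X_{j-1}}\otimes\mathcal O(2N_j)$ is nef. Since $F_j=2N_j+F_{j-1}$, the bundle $T^*_{X_j/X_{j-1}}\otimes F_j$ is nef too.

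By (1), $V_j^*\otimes F_j$ is an extension of this bundle by the line bundle $u_j+F_j=3N_j$. It is therefore nef, which completes the induction.

Now suppose that $M=A+N_1+\dots+N_{j-1}$ is ample on $X_{j-1}$. The class $N_j$ is ample relative to $X_{j-1}$, so $M+\varepsilon N_j$ is ample for small $\varepsilon>0$. Adding the nef class $(1-\varepsilon)N_j$ shows that $M+N_j$ is ample. The last assertion follows by induction. ∎

**Lemma 4.2.** *Suppose that $V^*$ is nef, and let $L$ be an integral combination of $u_1,\dots,u_k$. Then $CN-L$ is nef for all large $C$.*

*Proof.* We have $u_j=N_j-2(N_1+\dots+N_{j-1})$, so $L=\sum_j c_jN_j$ for some integers $c_j$. Take $C\geq\max_jc_j$ and apply Lemma 4.1. ∎

### 4.2. Proof of Theorem 2

It is clear that (2) implies (1).

*(1) implies (3).* Let $Z$ be as in (3). By Lemma 3.2, there is an integral combination $L$ of $u_1,\dots,u_k$ such that $L-A$ is effective on $Z$. Choose $C\geq0$ as in Lemma 4.2 and write
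$$(C+1)N=(N+A)+(CN-L)+(L-A).$$
On $Z$, the three terms on the right are ample, nef and effective respectively. Hence $N|_Z$ is big. Since it is also nef, $N^{\dim Z}\cdot Z>0$.

*(3) implies (2).* Taking $Z=X_k$ shows that $N$ is big. Choose a very ample divisor $H$ on $X_k$ such that $H-A$ is base point free. By Theorem 2.2, there are integers $q,q'\geq1$ and a section of $qN-q'H$ that does not vanish at $[\xi]$. The divisor $q'H-A$ is base point free. Multiplying by a suitable section of it, we get a section $\sigma$ of $qN-A$ with $\sigma([\xi])\neq0$.

Write $qN=a_1u_1+\dots+a_ku_k$, where the $a_i$ are positive integers, and put $m=\sum_i a_i$. By (J1), $mu_k-qN$ is the class of the effective divisor
$$\sum_{i<k}a_i\,(D_{i+1}+\dots+D_k).$$
This divisor does not pass through $[\xi]$. The product of $\sigma$ with its canonical section is thus a section of $\mathcal O_{X_k}(m)\otimes A^{-1}$ that is nonzero at $[\xi]$. By (J3), it is an invariant differential that does not vanish at $\xi$.

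We have shown that $B_k^{GG}\cap J_k^{\rm reg}V=B_k^{DS}\cap J_k^{\rm reg}V$ for every $k$. Hence $GG^{\rm reg}(X,V)=DS(X,V)$. ∎

### 4.3. The case of rank one

*Proof of the Proposition.* Here $E_{k,m}V^*=S^mV^*$ for all $k$. Thus $DS(X,V)=p(B_1\cap J_1^{\rm nc}V)$, which equals $GG(X,V)$ by Theorem 1. If $V^*$ is nef, Theorem 2 finishes the proof.

Otherwise $V$ has positive degree on some curve. We then use a theorem of Bogomolov and McQuillan, in the form given in [KST, Theorem 2]: if a regular foliation on a projective manifold is ample on some complete curve, then all its leaves are rationally connected submanifolds.

So every $x\in X$ lies on a smooth rational curve tangent to $V$. Parametrizing this curve gives an entire curve $f$ tangent to $V$ with $f(0)=x$ and $f'(0)\neq0$. All its jets at $0$ are regular, and they lie in the sets $B_k^{GG}$ by the vanishing theorem recalled in §1.1. Hence $GG^{\rm reg}(X,V)=X$, and all three loci equal $X$ by Theorem 1. ∎

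## 5. Hypersurfaces and logarithmic pairs

### 5.1. Proof of the Corollary

Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface with $n\geq2$, and take $A=\mathcal O_X(1)$. By [Sa] and [Sch], we have $H^0(X,S^mT_X^*)=0$ for all $m\geq1$. The same is then true after twisting by $A^{-1}$. Theorem 1 gives $GG(X,T_X)=X$.

Now let $X$ be general of sufficiently large degree, so that in particular $K_X$ is ample. By Brotbek [Br], made effective by Deng [Den], there are $k$ and $m$ such that the base locus of $\mathcal O_{X_k}(m)\otimes A^{-1}$ does not meet $X_k^{\rm reg}$. Therefore $DS(X,T_X)=\emptyset$. ∎

### 5.2. The logarithmic case

Let $\Delta$ be a simple normal crossing divisor on $X$, and let $V$ be a subbundle of $T_X(-\log\Delta)$. Dethloff and Lu [DL] constructed the logarithmic jet bundles, the tower and the sheaves of operators. They established the sequence (1) and the properties (J1)–(J3) in this setting. Reparametrizations act on logarithmic jet coordinates by the same triangular formulas as before.

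These are the only properties of jets used in §§3.2, 4.1 and 4.2. We therefore obtain the following statement.

**Corollary 5.1.** *Theorem 2 holds for logarithmic jets whenever $V^*$ is nef.*

For example, it applies to $V=T_{\mathbb P^n}(-\log\Delta)$ when $\Delta$ consists of at least $n+1$ hyperplanes in general position. In that case $V^*$ is generated by global logarithmic forms.
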